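\documentclass[aps,prl,twocolumn]{revtex4-1}

\usepackage{amsmath}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{Sum rules for the magnetic field inside a nucleon and the size of the quark-Zeeman effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The magnetic field acting on the quarks of a proton has been estimated at about $10^{13}$\,T, either from a classical current loop or from the hypothesis that the helicity dependence of parton distributions is a Zeeman effect. In this work, we show that neither is needed. To leading order in $\alpha$ and to all orders in the strong interaction, the longitudinal and transverse fields at the position of the quarks, averaged with the quark charges, are integrals of the spin structure functions $g_1$ and $g_2$. Published data give a longitudinal field of $(3.7\pm0.3\pm0.5)\cdot10^{12}$\,T along the proton spin at a resolution of 1\,GeV. We also find the exact Zeeman splitting of the parton potentials of a relativistic Fermi gas. The field accounts for at most about one percent of the splitting fitted for $u$ and $d$ quarks.
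\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

A nucleon is a bound state of electrically charged quarks. When it is polarized, their spins and orbital motion create a magnetic field that acts back on the quarks. Deep inelastic scattering measures the momenta and helicities of the quarks, and one can ask whether it also measures this field.

Filip estimated the field as $10^{13}$\,T by treating the proton as a current loop~\cite{Filip}. Matas~\cite{Matas} interpreted the helicity-dependent potentials of the statistical parton distributions~\cite{BS15} as Zeeman-split levels. He obtained $7.9\cdot10^{12}$\,T along the direction of flight, on the condition that the splitting is mainly electromagnetic, and he left this condition open. Magnetization densities have also been extracted from elastic form factors~\cite{Kelly02,ChenLorce}. They describe the average source of the field. The field at a quark, however, is a correlation of two currents and is not fixed by these densities.

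In this work, we define the field at the quarks as a matrix element in QCD, derive exact sum rules for it, and evaluate them with published data. This gives the magnitude, sign and resolution dependence of the field without the Zeeman hypothesis, which we can then test.

The method of closing the forward Compton amplitude with a photon line is due to Cottingham~\cite{Cottingham}. Related constructions give the proton-structure correction to the hydrogen hyperfine splitting~\cite{HFS} and the leading-twist photon distributions~\cite{LUX}. The gluonic counterparts of our matrix elements are the color polarizabilities~\cite{Stein} and the color Lorentz force~\cite{Burkardt}, and a quark-photon-quark correlator was modelled in Ref.~\cite{Metz}. To our knowledge, the sum rules below and the resulting value of the field are new.

\section{\label{sec:sf}Spin structure functions}

We use Heaviside-Lorentz units with $e^2=4\pi\alpha$ and write the quark current as $J^\mu=\sum_f e_f\bar q_f\gamma^\mu q_f$. The nucleon has mass $M$, is at rest, and is polarized along the unit vector $\bm s$. Its state is normalized covariantly, and $\langle\dots\rangle$ denotes the connected forward matrix element. The Compton amplitude is
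\begin{equation}\label{eq:T}
T^{\mu\nu}(q)=i\int d^4y\,e^{iq\cdot y}\langle \mathrm{T}\,J^\mu(y)J^\nu(0)\rangle,
\end{equation}
with $q=(\nu,\bm q)$ and $Q^2=-q^2$. Its spin-dependent part is antisymmetric in the indices and contains two functions of $\nu$ and $Q^2$,
\begin{align}
T_A^{i0}&=-i(\bm s\times\bm q)^i\,(S_1+\nu S_2),\nonumber\\
T_A^{ij}&=i\epsilon^{ijk}\left[s^k\nu(S_1+\nu S_2)-q^k(\bm s\cdot\bm q)S_2\right].\label{eq:TA}
\end{align}
In this normalization, $\mathrm{Im}\,S_1=2\pi g_1/\nu$ and $\mathrm{Im}\,S_2=2\pi g_2/\nu^2$, where $g_{1,2}(x,Q^2)$ are the usual spin structure functions and $x=Q^2/2M\nu$.

The amplitude $S_1$ is even in $\nu$ and $S_2$ is odd. We take from the literature~\cite{Drechsel,HFS} their unsubtracted dispersion relations at fixed $Q^2$,
\begin{align}
S_1&=4\int\frac{d\nu'\,g_1}{\nu'^2-\nu^2},\nonumber\\
S_2&=4\nu\int\frac{d\nu'\,g_2}{\nu'^2(\nu'^2-\nu^2)}.\label{eq:disp}
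\end{align}
The first of these underlies the Gerasimov-Drell-Hearn and Bjorken sum rules. Equation~(\ref{eq:disp}) is the only assumption about the strong dynamics that enters our sum rules. In particular, we do not need the Burkhardt-Cottingham sum rule.

The integrals include the elastic peak,
\begin{align}
g_1^{\rm el}&=\tfrac12G_M(G_E+D)\,\delta(1-x),\nonumber\\
g_2^{\rm el}&=-\tfrac12G_MD\,\delta(1-x),\label{eq:gel}
\end{align}
where $G_{E,M}$ are the Sachs form factors, $\tau=Q^2/4M^2$ and $D=\tau(G_M-G_E)/(1+\tau)$. We will also use
\begin{equation}\label{eq:w}
\gamma=\frac{2Mx}{Q},\qquad w=\frac{2}{1+\sqrt{1+\gamma^2}},
\end{equation}
which satisfy $w^2\gamma^2=4(1-w)$. The product $\xi=wx$ is the Nachtmann variable.

\section{\label{sec:sumrule}Deriving the magnetic-field sum rules}

The partons of a nucleon flying along $z$ are counted, with their charges, by $J^+=J^0+J^3$. The mean longitudinal field at their positions is therefore
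\begin{equation}\label{eq:defpar}
B_\parallel=\frac{\langle J^+(0)B_z(0)\rangle}{2P^+},\qquad \bm s=\hat{\bm z},
\end{equation}
where $P^+=P^0+P^3$. This ratio is invariant under boosts along $z$, so we can evaluate it at rest. For the proton $\langle J^+\rangle=2P^+$. If all quarks see one common field, as in the fit of Ref.~\cite{Matas}, then $B_\parallel$ is that field.

For transverse polarization we define, in the rest frame,
\begin{equation}\label{eq:defperp}
B_\perp=\frac{\langle J^+(0)\,[B_x(0)-E_y(0)]\rangle}{2M},\qquad \bm s=\hat{\bm x}.
\end{equation}
This is the combination felt by a struck quark that leaves along $-z$ at the speed of light. The sum of the Lorentz forces on the partons along $y$ is $-eB_\perp$, in analogy with Ref.~\cite{Burkardt}.

The products $J^iB^j$ and $J^0E^j$ are odd under parity and have zero expectation value. By rotational invariance, the off-diagonal part of $\langle J^iE^j\rangle$ is proportional to $\epsilon^{ijk}s^k$. Hence
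\begin{equation}\label{eq:rest}
B_\parallel=\frac{\bm s\cdot\langle J^0\bm B\rangle}{2M},\qquad
B_\perp=B_\parallel+\frac{\bm s\cdot\langle\bm J\times\bm E\rangle}{4M}.
\end{equation}

To first order in $e$, the photon field is joined by its propagator to a second quark current,
\begin{equation}\label{eq:JA}
\langle \mathrm{T}A^\mu(y)J^\nu(0)\rangle=-ie\int\!\frac{d^4q}{(2\pi)^4}\frac{e^{-iq\cdot y}\,T^{\mu\nu}(q)}{Q^2-i0}.
\end{equation}
Gauge-dependent terms drop out of the field strengths, which follow from $\bm B\to i\bm q\times\bm A$ and $\bm E\to i\nu\bm A-i\bm qA^0$. The spin-independent part of $T^{\mu\nu}$ has no preferred direction and cannot contribute to the vectors in Eq.~(\ref{eq:rest}).

At fixed $\bm q$, the singularities of $T^{\mu\nu}$ lie at $\nu=\pm(E_X-M-i0)$, where $E_X$ is the energy of an intermediate state. Since the nucleon is the lightest baryon, $E_X\geq M$, and the $\nu$ contour can be rotated to the imaginary axis. We set $\nu=iQc$ with $c=\cos\theta$, and $|\bm q|=Q\sin\theta$. After averaging over the direction of $\bm q$, the measure $-i\int d^4q/(2\pi)^4$ becomes
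\begin{equation}\label{eq:measure}
\int_E\equiv\frac{1}{8\pi^3}\int_0^{\Lambda^2}\!Q^2dQ^2\int_0^\pi\! d\theta\,\sin^2\theta .
\end{equation}

The field at a point charge has a meaning only at a finite resolution. We complete the definitions~(\ref{eq:defpar}) and~(\ref{eq:defperp}) by keeping the modes of the field strength with Euclidean momentum $Q<\Lambda$. This filter is gauge and Lorentz invariant and leaves QCD untouched. A smooth filter would simply multiply the $Q^2$ integrands below.

We now insert Eq.~(\ref{eq:TA}) and abbreviate $S=S_1+\nu S_2$. The two matrix elements are
\begin{align}
\bm s\cdot\langle J^0\bm B\rangle&=e\int_E\frac{\bm q^2-(\bm s\cdot\bm q)^2}{Q^2}\,S,\\
\bm s\cdot\langle\bm J\times\bm E\rangle&=e\int_E\frac{1}{Q^2}\Big\{\big[(\bm s\cdot\bm q)^2-\bm q^2\big]S\nonumber\\
&\qquad+2\nu^2S-2(\bm s\cdot\bm q)^2\nu S_2\Big\}.
\end{align}
In the second equation, the first line comes from $A^0$ and the second from $\bm A$. With $(\bm s\cdot\bm q)^2\to\bm q^2/3$, Eq.~(\ref{eq:rest}) gives
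\begin{align}
B_\parallel&=\frac{e}{3M}\int_E\sin^2\theta\,(S_1+\nu S_2),\nonumber\\
B_\perp&=\frac{e}{6M}\int_E\left[(1-4c^2)S_1-3c^2\nu S_2\right].\label{eq:Eucl}
\end{align}
Only spacelike photons occur here, so Eq.~(\ref{eq:disp}) applies. In terms of $x$, it reads
\begin{equation}\label{eq:dispx}
\begin{pmatrix}S_1\\ \nu S_2\end{pmatrix}
=\frac{8M}{Q^2}\int_0^1\frac{dx}{1+\gamma^2c^2}
\begin{pmatrix}g_1\\ -\gamma^2c^2g_2\end{pmatrix}.
\end{equation}

The angular integrals reduce to
\begin{equation}
I_k=\int_0^\pi\frac{\sin^k\theta\,d\theta}{1+\gamma^2c^2}.
\end{equation}
They obey $\gamma^2I_{k+2}=(1+\gamma^2)I_k-\int_0^\pi\sin^k\theta\,d\theta$. Starting from $I_0=\pi/\sqrt{1+\gamma^2}$, we find $I_2=\pi w/2$ and $I_4=\pi w(4-w)/8$. In $B_\parallel$, the weight of $g_1$ is $I_4$ and that of $g_2$ is
\begin{equation}
I_4-\tfrac{3\pi}{8}=-\tfrac{\pi}{8}(1-w)(3-w).
\end{equation}
In $B_\perp$, the weights of $g_1$ and $g_2$ are, respectively,
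\begin{align}
4I_4-3I_2&=\tfrac{\pi}{2}\,w(1-w),\nonumber\\
3\left(\tfrac{\pi}{8}-I_2+I_4\right)&=\tfrac{3\pi}{8}(1-w^2).
\end{align}
Collecting the factors, we arrive at our main result,
\begin{equation}\label{eq:main}
\boxed{\;
\begin{aligned}
eB_\parallel(\Lambda)&=\frac{\alpha}{2\pi}\int_0^{\Lambda^2}dQ^2\,K(Q^2),\\
eB_\perp(\Lambda)&=\frac{\alpha}{2\pi}\int_0^{\Lambda^2}dQ^2\,L(Q^2),
\end{aligned}\;}
\end{equation}
where
\begin{align}
K&=\frac13\int_0^1\!dx\left[w(4-w)g_1-(1-w)(3-w)g_2\right],\nonumber\\
L&=\frac16\int_0^1\!dx\,(1-w)\left[4wg_1+3(1+w)g_2\right].\label{eq:KL}
\end{align}
These sum rules hold for both the proton and the neutron, with relative corrections of order $\alpha$. They involve no expansion in $\alpha_s$ or in twist, and no quark mass or model parameter appears in them.

We can check them in two ways. First, the elastic terms are
\begin{align}
K^{\rm el}&=\tfrac16G_M\left[w(4-w)G_E+3D\right],\nonumber\\
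L^{\rm el}&=\tfrac1{12}G_M(1-w)\left[4wG_E-(3-w)D\right],\label{eq:KLel}
\end{align}
with $w$ taken at $x=1$. For a heavy target $w\to Q/M$, and
\begin{equation}
B_\parallel^{\rm el}\to\frac23\,\frac{e}{2M}\int\frac{d^3q}{(2\pi)^3}\,G_EG_M .
\end{equation}
This is the magnetostatic field of a spherical magnetization density, averaged over the charge density.

Second, by Eq.~(\ref{eq:rest}), $B_\parallel-\frac23B_\perp$ measures $J^0\bm B-\bm J\times\bm E$, the spatial part of the four-vector $J_\nu\tilde F^{\mu\nu}$. Its integrand should therefore be the spin-one projection of the Compton amplitude. Indeed, Eq.~(\ref{eq:KL}) gives
\begin{equation}\label{eq:KM}
K=\mathcal M_1+\tfrac23L,
\end{equation}
where
\begin{equation}\label{eq:M1}
\mathcal M_1=\int_0^1dx\left[\frac{w(8+w)}{9}\,g_1-\frac43(1-w)\,g_2\right]
\end{equation}
is exactly the first Nachtmann moment of $g_1$~\cite{Nachtmann,Osipenko}. The identity holds at each $x$, so it also holds for the inelastic parts alone.

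\section{\label{sec:bound}Bounding the transverse term}

The inelastic moment $\mathcal M_1^{\rm in}$ has been extracted from data. The inelastic part of $L$ depends strongly on $g_2$, which is less well known, so we bound it by unpolarized data.

Let $F_2$ be the unpolarized structure function, $R=\sigma_L/\sigma_T$, and $A_{1,2}$ the virtual-photon asymmetries. Then
\begin{equation}
g_1=\frac{F_2\,(A_1+\gamma A_2)}{2x(1+R)},\qquad
g_2=\frac{F_2\,(A_2/\gamma-A_1)}{2x(1+R)}.
\end{equation}
Inserting this into Eq.~(\ref{eq:KL}) and using Eq.~(\ref{eq:w}), we get
\begin{equation}
L^{\rm in}=\frac{M}{24Q}\int_{\rm in}dx\,F_2\,\frac{a_2A_2-a_1A_1}{1+R},
\end{equation}
with
\begin{align}
a_1&=2w(3-w)\sqrt{1-w},\nonumber\\
a_2&=w(16-13w+3w^2).
\end{align}
Both coefficients are non-negative for $0\le w\le1$. Their maxima lie at $w=3/5$ and $w=8/9$, so $a_1<1.822$ and $a_2<6.058$.

Positivity of the cross section requires $|A_1|\le1$ and $|A_2|\le\sqrt R$~\cite{Doncel}. With $\sqrt R=\tan\phi$, the modulus of the last fraction in $L^{\rm in}$ is at most
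\begin{equation}
a_1\cos^2\phi+a_2\sin\phi\cos\phi\le\frac{a_1+\sqrt{a_1^2+a_2^2}}{2}<4.08 .
\end{equation}
At every $Q^2$ we therefore have
\begin{equation}\label{eq:bound}
|L^{\rm in}|\le0.17\,\frac MQ\int_{\rm in}dx\,F_2(x,Q^2).
\end{equation}

\section{\label{sec:field}Magnetic field at the quarks of a proton}

We set $\Lambda=1$\,GeV, the scale of the parton fit used in Ref.~\cite{Matas}. Since $eB=1$\,GeV$^2$ corresponds to $1.690\cdot10^{16}$\,T, an integral of 1\,GeV$^2$ in Eq.~(\ref{eq:main}) corresponds to $1.963\cdot10^{13}$\,T. The quadratures below can be repeated by hand from the two tables.

For the elastic part we use Kelly's fit~\cite{Kelly04},
\begin{align}
G_E&=\frac{1-0.24\tau}{1+10.98\tau+12.82\tau^2+21.97\tau^3},\nonumber\\
G_M&=\frac{2.793\,(1+0.12\tau)}{1+10.97\tau+18.86\tau^2+6.55\tau^3}.\label{eq:Kelly}
\end{align}
Simpson's rule in $Q$, applied to Table~\ref{tab:el} with $dQ^2=2Q\,dQ$, gives
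\begin{align}
\int dQ^2K^{\rm el}&=0.157\pm0.006\ \text{GeV}^2,\nonumber\\
\int dQ^2L^{\rm el}&=0.033\pm0.001\ \text{GeV}^2.\label{eq:elnum}
\end{align}
We have assigned an uncertainty of 4\% to the products of form factors. Doubling the step changes the first integral by only 0.002\,GeV$^2$.

\begin{table}[t]
\caption{\label{tab:el}\textbf{Elastic integrands of the sum rules.} The values follow from Eqs.~(\ref{eq:KLel}) and~(\ref{eq:Kelly}). Both integrands vanish at $Q=0$.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$Q$ [GeV] & $G_E$ & $G_M$ & $w$ & $K^{\rm el}$ & $L^{\rm el}$\\
\hline
0.125 & 0.952 & 2.664 & 0.125 & 0.2143 & 0.0880\\
0.250 & 0.830 & 2.331 & 0.233 & 0.3140 & 0.1046\\
0.375 & 0.678 & 1.911 & 0.328 & 0.3052 & 0.0816\\
0.500 & 0.531 & 1.501 & 0.409 & 0.2435 & 0.0519\\
0.625 & 0.405 & 1.151 & 0.480 & 0.1742 & 0.0294\\
0.750 & 0.303 & 0.873 & 0.541 & 0.1169 & 0.0155\\
0.875 & 0.225 & 0.660 & 0.594 & 0.0756 & 0.0077\\
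1.000 & 0.165 & 0.499 & 0.640 & 0.0479 & 0.0037\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[t]
\caption{\label{tab:in}\textbf{Inelastic Nachtmann moment of the proton.} The values are from Table~II of Ref.~\cite{Osipenko}, with the statistical, systematic and low-$x$ errors added in quadrature. That extraction uses a model of $A_2$ in the resonance region and assigns a systematic error to it.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$Q^2$ [GeV$^2$] & $10^3\mathcal M_1^{\rm in}$ & $Q^2$ [GeV$^2$] & $10^3\mathcal M_1^{\rm in}$\\
\hline
0.17 & $-27.1\pm15$ & 0.50 & $36.3\pm18$\\
0.20 & $-23.0\pm12$ & 0.60 & $43.4\pm16$\\
0.24 & $-4.2\pm20$ & 0.70 & $56.0\pm16$\\
0.30 & $-8.9\pm20$ & 0.84 & $69.0\pm13$\\
0.35 & $9.6\pm14$ & 1.00 & $85.3\pm11$\\
0.42 & $28.0\pm14$ & & \\
\end{tabular}
\end{ruledtabular}
\end{table}

For the inelastic part, we apply the trapezoidal rule to Table~\ref{tab:in} together with $\mathcal M_1^{\rm in}(0)=0$. We treat the errors as fully correlated and keep the error of the first point down to $Q^2=0$. This gives
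\begin{equation}\label{eq:innum}
\int dQ^2\mathcal M_1^{\rm in}=0.030\pm0.015\ \text{GeV}^2 .
\end{equation}
The interval below the first data point contributes only $-0.002$\,GeV$^2$.

It remains to evaluate the bound~(\ref{eq:bound}). Subtracting the elastic column in Table~I of Ref.~\cite{Armstrong} gives $\int_{\rm in}F_2\,dx=0.060$, 0.080, 0.130, 0.146 and 0.175 at $Q^2=0.15$, 0.20, 0.45, 0.55 and 0.85\,GeV$^2$. All five values lie below $0.20\,Q/\text{GeV}$, and the moment vanishes at least as fast as $Q^2$ at the real-photon point. We adopt $0.21\,Q/\text{GeV}$ as an empirical envelope for $Q\le1$\,GeV, so that
\begin{equation}\label{eq:Lnum}
\left|\int dQ^2L^{\rm in}\right|\le0.034\ \text{GeV}^2 .
\end{equation}

With $K=K^{\rm el}+\mathcal M_1^{\rm in}+\frac23L^{\rm in}$, we obtain
\begin{equation}\label{eq:result}
\boxed{\;B_\parallel(1\,\text{GeV})=(3.7\pm0.3\pm0.5)\cdot10^{12}\ \text{T}.\;}
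\end{equation}
The first error comes from the data. The second covers the whole range allowed by Eq.~(\ref{eq:Lnum}) and is not a standard deviation. The field points along the proton spin, and the elastic term supplies $3.1\cdot10^{12}$\,T of it.

In the same way, $B_\perp(1\,\text{GeV})=(0.7\pm0.7)\cdot10^{12}$\,T, where the central value is the elastic term and the error is the positivity range. The summed electromagnetic transverse force on the struck quarks is thus at most about 0.4\,MeV/fm.

The sum rules also fix the dependence on the resolution. At large $Q^2$ we have $w\to1$, and $K$ tends to $\int g_1dx$. At leading order in $\alpha_s$, this equals $\frac12\sum_fe_f^2(\Delta q_f+\Delta\bar q_f)$. It is a one-body term, the field of each pointlike quark at its own position. The measured value of about 0.125~\cite{Osipenko} makes $B_\parallel$ grow by about $2.5\cdot10^{12}$\,T per GeV$^2$ of $\Lambda^2$. A value of the longitudinal field must therefore be quoted with its resolution. The transverse field has no such term, because
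\begin{equation}
L\to\frac{M^2}{3Q^2}\int_0^1dx\,x^2(2g_1+3g_2)=\frac{M^2d_2}{3Q^2}.
\end{equation}
Its slow running is set by the twist-three coefficient $d_2$, which also measures the color Lorentz force~\cite{Burkardt}.

\section{\label{sec:zeeman}Testing the Zeeman hypothesis}

We can now ask how much helicity splitting this field produces. For this step only, we adopt the picture behind Ref.~\cite{Matas}, a Fermi gas of quarks in a uniform field $B$ along $z$. We formulate the gas in the nucleon rest frame, as in Ref.~\cite{Zhang}.

Let $b=e_feB$. The squared Dirac equation for a quark of mass $m$ is
\begin{equation}
\left(E^2-p_z^2-m^2-\bm\Pi_\perp^2+b\,\Sigma_z\right)\psi=0,
\end{equation}
where $\bm\Pi_\perp^2$ has the Landau eigenvalues $(2n+1)|b|$ with $n\ge0$~\cite{Johnson}. Parton densities involve the component $\psi_+=\frac12(1+\gamma^0\gamma^3)\psi$, which determines the whole solution. The projector commutes with $\Sigma_z$, and $\Sigma_z\psi_+=\gamma_5\psi_+$. The eigenvalue $h=\pm1$ of $\Sigma_z$ on $\psi_+$ is thus the parton helicity. Setting $E+p_z=xM$, we find
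\begin{equation}\label{eq:levels}
E=\frac{xM}{2}+\frac{m_n^2-hb}{2xM},\qquad m_n^2=m^2+(2n+1)|b|.
\end{equation}

Each level holds $|b|\,dp_z/4\pi^2$ states per unit volume. In $J^+$ they carry the weight $(E+p_z)/E$, which turns $dp_z$ into $M\,dx$ for both helicities. For a temperature $T=\bar xM/2$ and a common chemical potential $U=XM/2$, the distributions are then
\begin{equation}\label{eq:gas}
q^h(x)=C\sum_{n}\left[\exp\frac{x+m_n^2/(xM^2)-X^h}{\bar x}+1\right]^{-1},
\end{equation}
where $C$ does not depend on $h$ and $X^h=X+hb/(xM^2)$. The entire helicity dependence is a splitting of the potential,
\begin{equation}\label{eq:split}
X^+-X^-=\frac{2e_feB}{xM^2},\qquad U^+-U^-=\frac{e_feB}{xM}.
\end{equation}
This is exact in $B$ and $m$ and includes the orbital motion. The formula $e_feB/m$ used in Ref.~\cite{Matas} is its limit for a quark at rest, $xM\to m$. For a $u$ quark at $x=0.39$, however, $xM$ is 170 times the current mass.

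The fit of Ref.~\cite{BS15} has $\bar x=0.090$ and
\begin{align}
X_u^+&=0.475, & X_u^-&=0.307,\nonumber\\
X_d^+&=0.245, & X_d^-&=0.309.
\end{align}
These potentials do not depend on $x$, so we compare them with Eq.~(\ref{eq:split}) at the Fermi edge, $x=(X_f^++X_f^-)/2$. A common field of the size~(\ref{eq:result}), $eB=2.2\cdot10^{-4}$\,GeV$^2$, gives
\begin{equation}
X_u^+-X_u^-=8\cdot10^{-4},\qquad X_d^+-X_d^-=-6\cdot10^{-4},
\end{equation}
or $0.4$\,MeV and $-0.3$\,MeV. The signs agree with the fit, as Matas noticed. The magnitudes are 0.5\% and 0.9\% of the fitted splittings.

Separate fields $B_u$ and $B_d$ do not rescue the hypothesis. If they produced the fitted splittings, the average~(\ref{eq:defpar}) would be $B_\parallel=(4B_u-B_d)/3$, that is,
\begin{equation}\label{eq:required}
eB_\parallel=\frac{M^2}{4}\sum_{f=u,d}N_f\left[(X_f^+)^2-(X_f^-)^2\right],
\end{equation}
with $N_u=2$ and $N_d=1$. This is $8.5\cdot10^{14}$\,T, about 230 times the value~(\ref{eq:result}). The 2026 update of the fit~\cite{B26} lists $X_u^\pm=0.4575,\,0.3517$ and $X_d^\pm=0.3263,\,0.2025$, which require $8.8\cdot10^{14}$\,T. If its two $d$ potentials are put in the earlier order, the requirement is still $3.9\cdot10^{14}$\,T.

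One can also avoid the fitted potentials and the choice of a matching point. The Fermi function $f(z)=1/(e^z+1)$ obeys $f(z)\le f(z-\delta)\le e^\delta f(z)$ for $\delta\ge0$. Applied term by term to Eq.~(\ref{eq:gas}), this gives
\begin{equation}
\frac{|q^+-q^-|}{q^++q^-}\le\tanh\frac{|e_feB|}{x\bar xM^2}.
\end{equation}
For $u$ quarks at $x=0.33$, the field~(\ref{eq:result}) can induce a polarization of at most 0.006. The measured polarization is about 0.55~\cite{Zheng}.

\section{\label{sec:discussion}Discussion}

Equation~(\ref{eq:main}) determines the magnetic field at the quarks of a nucleon from inclusive lepton scattering. It replaces the conditional estimate of $7.9\cdot10^{12}$\,T by the data-based value~(\ref{eq:result}), which has a definite sign, resolution and uncertainty. The earlier estimate has the right order of magnitude because two large factors nearly cancel in it. The electromagnetic splitting is about two orders of magnitude smaller than the fitted one, while the energy $xM$ in the Zeeman formula is about two orders of magnitude larger than the current quark mass.

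Our statements rest on different inputs. The sum rules need only the leading order in $\alpha$ and the dispersion relations~(\ref{eq:disp}), and the bound~(\ref{eq:bound}) needs only positivity. The number~(\ref{eq:result}) also relies on the quoted data and on their interpolation. The conclusion that the $u$ and $d$ splittings are not electromagnetically dominated is drawn within the Fermi-gas picture in which the hypothesis was made. In that comparison we counted all of $B_\parallel$ as a polarizing field, although part of it is the self-field of the quarks.

We have determined the charge-weighted average of the field. Its dependence on flavor and on $x$ is not fixed by the electromagnetic structure functions, and we make no claim about the small splitting fitted for strange quarks. The largest uncertainty in Eq.~(\ref{eq:result}) comes from $L^{\rm in}$. Measurements of $g_2$ covering $Q^2\le1$\,GeV$^2$ would reduce it and would turn our range for $B_\perp$ into a determination.

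\begin{thebibliography}{99}

\bibitem{Filip} P.~Filip, arXiv:1801.02906; see also arXiv:1401.7703.

\bibitem{Matas} M.~Matas, \emph{Magnetic field inside of a nucleon and the quark-Zeeman effect}, arXiv:2010.10467.

\bibitem{BS15} C.~Bourrely and J.~Soffer, Nucl. Phys. A \textbf{941}, 307 (2015).

\bibitem{Kelly02} J.~J.~Kelly, Phys. Rev. C \textbf{66}, 065203 (2002).

\bibitem{ChenLorce} Y.~Chen and C.~Lorc\'e, Phys. Rev. D \textbf{107}, 096003 (2023), arXiv:2302.04672.

\bibitem{Cottingham} W.~N.~Cottingham, Ann. Phys. (N.Y.) \textbf{25}, 424 (1963).

\bibitem{HFS} C.~K.~Iddings, Phys. Rev. \textbf{138}, B446 (1965); C.~E.~Carlson, V.~Nazaryan, and K.~Griffioen, Phys. Rev. A \textbf{78}, 022517 (2008).

\bibitem{LUX} A.~Manohar, P.~Nason, G.~P.~Salam, and G.~Zanderighi, Phys. Rev. Lett. \textbf{117}, 242002 (2016); JHEP \textbf{12}, 046 (2017).

\bibitem{Stein} E.~Stein, P.~G\'ornicki, L.~Mankiewicz, and A.~Sch\"afer, Phys. Lett. B \textbf{353}, 107 (1995); X.~Ji, arXiv:hep-ph/9510362.

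\bibitem{Burkardt} M.~Burkardt, Phys. Rev. D \textbf{88}, 114502 (2013).

\bibitem{Metz} A.~Metz, D.~Pitonyak, A.~Sch\"afer, M.~Schlegel, W.~Vogelsang, and J.~Zhou, Phys. Rev. D \textbf{86}, 094039 (2012).

\bibitem{Drechsel} D.~Drechsel, B.~Pasquini, and M.~Vanderhaeghen, Phys. Rep. \textbf{378}, 99 (2003).

\bibitem{Nachtmann} S.~Wandzura, Nucl. Phys. B \textbf{122}, 412 (1977); S.~Matsuda and T.~Uematsu, Nucl. Phys. B \textbf{168}, 181 (1980).

\bibitem{Osipenko} M.~Osipenko \emph{et al.}, Phys. Rev. D \textbf{71}, 054007 (2005), arXiv:hep-ph/0503018.

\bibitem{Doncel} M.~G.~Doncel and E.~de~Rafael, Nuovo Cim. A \textbf{4}, 363 (1971).

\bibitem{Kelly04} J.~J.~Kelly, Phys. Rev. C \textbf{70}, 068202 (2004).

\bibitem{Armstrong} C.~S.~Armstrong \emph{et al.}, Phys. Rev. D \textbf{63}, 094008 (2001), arXiv:hep-ph/0104055.

\bibitem{Zhang} Y.~Zhang, L.~Shao, and B.-Q.~Ma, Phys. Lett. B \textbf{671}, 30 (2009).

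\bibitem{Johnson} M.~H.~Johnson and B.~A.~Lippmann, Phys. Rev. \textbf{76}, 828 (1949).

\bibitem{B26} C.~Bourrely, arXiv:2607.00984.

\bibitem{Zheng} X.~Zheng \emph{et al.}, Phys. Rev. C \textbf{70}, 065207 (2004).

\end{thebibliography}

\end{document}
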